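# The Grothendieck conjecture for virtual curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** To a hyperbolic curve $X$ and a Galois section $s$, Sun attaches a profinite group $\Pi_{X,s}$, the fundamental group of "$X$ minus $s$". We determine exactly when two such groups are isomorphic, for curves of every type over number fields and $p$-adic fields. Using the recent proof of the $p$-adic section conjecture, we then determine, over number fields, all open homomorphisms over the Galois group when $s$ is not cuspidal, and all isomorphisms between open subgroups when $s$ is not geometric. We also extend Sun's rationality criterion from one pair of types to all types.

## 1. Introduction

An *arithmetic field* is a number field or a finite extension of $\mathbb Q_p$. A *pair* $(X,s)$ over such a field $k$ consists of a hyperbolic curve $X/k$ and a section $s$ of $\Pi_X=\pi_1(X)\to G_k$. We write $\overline X$ for the compactification of $X$, and $(g,r)$ for its type (genus and number of cusps). An isomorphism of pairs $(X,s)\to(Y,t)$ is an isomorphism of schemes carrying the image of $s$ to a conjugate of the image of $t$.

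We call $s$ *rational* if it is the section $s_x$ of a point $x\in X(k)$, and *cuspidal* if its image lies in the decomposition group of a cusp. In both cases we call it *geometric*.

Let $X_2$ be the complement of the diagonal in $X\times X$. The *virtual fundamental group* $\Pi_{X,s}$ is the inverse image of $s(G_k)$ under the first projection $\Pi_{X_2}\to\Pi_X$. It is an extension
$$1\to\Delta_{X,s}\to\Pi_{X,s}\to G_k\to1,$$
where $\Delta_{X,s}$ is the geometric fundamental group of a curve of type $(g,r+1)$. Its cusps are the cusps of $X$ and the *diagonal cusp* $\delta_X$. If $s=s_x$, then $\Pi_{X,s}=\Pi_{X\setminus x}$.

### Previous results

Sun [S1], [S2, Theorems A–D] proved the following over arithmetic fields.

1. The group $\Pi_{X,s}$ determines $k$ and the function field of $X$. In genus one this requires that $X$ have a rational point, or that its cusps be rational.
2. It determines $(X,s)$ when $X$ is $\mathbb P^1\setminus\{0,1,\infty\}$ or has type $(1,1)$ or $(g,0)$.
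3. If $X$ has type $(1,3)$ and $Y$ has type $(0,3)$, an open injection $\Pi_{X,s}\to\Pi_{Y,t}$ respecting the geometric subgroups forces $s$ and $t$ to be rational.

I know of no stronger results on these groups. Since then, an OpenAI preprint [O] has proved the section conjecture over $p$-adic fields. Over number fields it remains open.

### New results

The statements involve two constructions.

First, let $s$ be cuspidal at $c$, and let $u$ be a local parameter at $c$. Then $s$ is a section of $G_{k((u))}\to G_k$. Up to conjugation by inertia, it is determined by the pullback $\kappa(s)\in H^1(k,\hat{\mathbb Z}(1))$ of the Kummer class of $u$. Define $-s$ by $\kappa(-s)=\kappa(s)+[-1]$. For a tangential base point, this reverses the tangent vector.

Second, call $X$ *exceptional* if it has type $(0,3)$ or $(1,1)$. Each cusp $c$ then gives an involution $\tau_c$ of $X_2$ over $X$, defined over $k(c)$, that exchanges $c$ and $\delta_X$:

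- in type $(1,1)$, $\tau_c(x,z)=(x,x-z)$, with $c$ as origin;
- in type $(0,3)$, $\tau_c(x,z)=(x,x/z)$, with cusps $0,1,\infty$ and $c=1$.

With the identity, these form a group $J_X$ of order $2$ or $4$. For other $X$, put $J_X=1$.

**Theorem A.** *Let $(X,s)$ and $(Y,t)$ be pairs over arithmetic fields $k$ and $k'$. The profinite groups $\Pi_{X,s}$ and $\Pi_{Y,t}$ are isomorphic if and only if one of the following holds:*

- *(a) $(X,s)\cong(Y,t)$;*
- *(b) $s=s_x$ and $t=s_y$ are rational, and $X\setminus x\cong Y\setminus y$;*
- *(c) $s$ is cuspidal, and $(X,-s)\cong(Y,t)$.*

Thus the group always determines $\overline X$, with no hypothesis on rational points. It determines $X$ if $s$ is not rational, and $(X,s)$ if $s$ is not geometric. Neither (b) nor (c) can be omitted (Remark 4.2).

Let $\rho:\Pi_{X,s}\to\Pi_X$ be induced by the second projection.

**Theorem B.** *Let $(X,s)$ and $(Y,t)$ be pairs over a number field $k$, with $s$ not cuspidal. Let $\phi:\Pi_{X,s}\to\Pi_{Y,t}$ be an open homomorphism over $G_k$. Up to conjugation by $\Delta_{Y,t}$, the following holds.*

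1. *If $s=s_x$, then $t=s_y$ is rational, and $\phi$ is induced by a dominant $k$-morphism $X\setminus x\to Y\setminus y$.*
2. *If $s$ is not geometric, then one of the following holds:*
   - *(i) $t=s_y$ is rational, and $\phi=f_*\circ\rho$ for a dominant $k$-morphism $f:X\to Y\setminus y$;*
   - *(ii) $\phi=\tau_*\circ(j\times j)_*$, where $j:X\to Y$ is an open immersion over $k$, $j_*s$ is conjugate to $t$, and $\tau\in J_Y(k)$.*

**Theorem C.** *Let $(X,s)$ and $(Y,t)$ be pairs over number fields, with $s$ not geometric. Let $\theta:H\to H'$ be an isomorphism between open subgroups of $\Pi_{X,s}$ and $\Pi_{Y,t}$, whose images in the Galois groups are $G_L$ and $G_{L'}$. Then $\theta$ extends to an isomorphism $\Pi_{X_L,s}\to\Pi_{Y_{L'},t}$. Up to conjugation, the extension is $\tau_*\circ(j\times j)_*$ for an isomorphism of pairs $j:(X_L,s)\to(Y_{L'},t)$ and some $\tau\in J_Y(L')$.*

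So for a non-geometric section, even the commensurability class of $\Pi_{X,s}$ determines the pair up to finite base extension. The section conjecture predicts that such sections do not exist, and Theorems B(2) and C can be read as criteria for geometricity. For example, if the two groups are commensurable and $X_{\bar k}\not\cong Y_{\bar k'}$ as schemes, then both sections are geometric.

**Theorem D.** *Let $(X,s)$ and $(Y,t)$ be pairs of any types over arithmetic fields. Let $\phi:\Pi_{X,s}\to\Pi_{Y,t}$ be an open injection with $\phi^{-1}(\Delta_{Y,t})=\Delta_{X,s}$. Suppose that $\phi(\Delta_{X,s})\ne\Delta_{Y,t}$, which is automatic if the types differ. Then $s=s_x$ and $t=s_y$ are rational, and $\phi$ is induced by a finite étale morphism $X\setminus x\to Y\setminus y$.*

Theorem A is independent of [O]. Theorems B, C and D use its main theorem as an input.

## 2. Results used

**(S) Sections** (see [T], [Sti]). A *neighbourhood* of $s$ is a finite étale cover $X'\to X$ given by an open subgroup containing $s(G_k)$. Those of genus at least $2$ are cofinal. The points of the compactified universal cover fixed by $s(G_k)$ form the set $\varprojlim\overline{X'}(k)$. The section is geometric exactly when this set is nonempty.

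The set has at most one element, because Kummer maps of abelian varieties over $k$ are injective. So a geometric section has a well-defined *centre* in $\overline X(k)$. Also, a section that becomes geometric over a finite extension is geometric.

The centralizer of $s(G_k)$ in $\pi_1(X_{\bar k})$ is trivial. Hence the maps $\tau_*$ and $(j\times j)_*$ in Theorem B are well defined up to $\Delta_{Y,t}$-conjugation, compatibly with passage to completions at finite places.

**(V) Virtual groups** [S2, Corollaries 3.2, 3.12, 5.5(i), Lemma 5.1, Theorem 5.4]. An isomorphism $\Pi_{X,s}\to\Pi_{Y,t}$ preserves the geometric subgroups, the cuspidal inertia groups and the types. Under an open injection respecting the geometric subgroups, the cuspidal inertia groups of the source are the inverse images of those of the target.

The map $\rho$ is the quotient by the inertia groups of $\delta_X$. The decomposition group of a cusp is the normalizer of its inertia group. The map $\rho$ carries a decomposition group of $\delta_X$ onto a conjugate of $s(G_k)$.

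**(GC) The relative Grothendieck conjecture** [M1, Theorem A]. For hyperbolic curves $U,V$ over an arithmetic field $k$, dominant $k$-morphisms $U\to V$ correspond bijectively to open homomorphisms $\Pi_U\to\Pi_V$ over $G_k$, up to conjugation by $\pi_1(V_{\bar k})$.

**(AGC) The absolute version** [M2, Corollary 1.3.5], [MT, Theorem D]. Every outer isomorphism between fundamental groups of hyperbolic curves over arithmetic fields comes from a unique isomorphism of schemes.

**(L) Lifting geometricity** [MT, Theorem F(ii)]; compare [S2, Lemma 5.6]. Let $X\subset Z$ be an open immersion of hyperbolic curves over a $p$-adic field. A section of $X$ whose image in $\Pi_Z$ is rational is geometric.

**(SC) The $p$-adic section conjecture** [O, Theorem 1.1]. Every section of a smooth proper geometrically connected curve of genus at least $2$ over a $p$-adic field is rational.

It follows that every section of any hyperbolic curve over a $p$-adic field is geometric: the sets $\overline{X'}(k)$ in (S) are compact and nonempty. In particular, (SC) also implies (L).

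## 3. A local–global lemma

Write $s_v$ for the restriction of $s$ to a decomposition group at a finite place $v$. The next proof adapts Stoll's argument [Sto, Proposition 3.6] to reductions modulo $v$.

**Lemma 3.1.** *Let $(X,s)$ be a pair over a number field $k$, and let $\Sigma\subset\overline X$ be a finite closed set. Suppose that every $s_v$ is geometric, with centre $x_v$. If $x_v$ reduces into $\Sigma$ modulo $v$ for almost all $v$, then $s$ is geometric.*

*Proof.* The hypotheses pass to any neighbourhood $X'$ and the inverse image $\Sigma'$ of $\Sigma$. An inverse limit of nonempty finite sets $\Sigma'(k)$ is nonempty. So by (S), it suffices to prove $\Sigma(k)\neq\emptyset$ when $g\ge2$.

Let $A$ be the Jacobian and $TA$ its full Tate module. Let $L/k$ be a finite Galois extension splitting $\Sigma$, and put $n=\#\Sigma(L)$. For $z\in\Sigma(L)$, let $\xi_z\in H^1(L,TA)$ be the difference between $s$ and $s_z$ as geometrically abelianized sections of $\overline X_L$. At a place $w\mid v$, it restricts to the Kummer class of $x_v-z\in A(L_w)$.

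Suppose that some $\xi_z$ vanishes. Then $z=x_v$ in $\overline X(L_w)$ for every $w$. So $z$ is fixed by every decomposition group of $L/k$, and $z\in\Sigma(k)$.

Suppose instead that no $\xi_z$ vanishes. If $\xi_z$ is torsion, it is the Kummer class of a nonzero torsion point of $A(L)$. Then $x_v-z$ equals this point and has nonzero reduction for almost all $w$.

For the other $z$, we use a consequence of Serre's homothety theorem [Sto, Lemma 3.1]: one integer $m\geq1$ kills $H^1(L_N/L,A[N])$ for all $N$, where $L_N=L(A[N])$. Choose $N$ so that every non-torsion $m\xi_z$ has order greater than $n$ in $H^1(L,A[N])$. Each such $\xi_z$ restricts to a homomorphism $G_{L_N}\to A[N]$ whose kernel has index greater than $n$. These kernels do not cover $G_{L_N}$.

By Chebotarev's theorem, there are infinitely many $w$ at which all these classes are nonzero in $H^1(L_w,A[N])$. For almost all $w$, the kernel of reduction is $N$-divisible. So at infinitely many places, every $x_v-z$ has nonzero reduction. This contradicts the hypothesis. ∎

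**Corollary 3.2.** *Let $X\subset Z$ be an open immersion of hyperbolic curves over an arithmetic field $k$. If a section $s$ of $X$ maps to $s_x$ with $x\in Z(k)$, then $s$ is geometric with centre $x$.*

*Proof.* Over a $p$-adic field, use (L) and the uniqueness of centres. Over a number field, apply this at each finite place, and then use Lemma 3.1 with $\Sigma=\{x\}$. ∎

## 4. Proof of Theorem A

**Lemma 4.1.** *Let $s$ be cuspidal at $c$. If $X$ is exceptional, then $(X,-s)\cong(X,s)$. Otherwise there is an isomorphism $\Pi_{X,-s}\to\Pi_{X,s}$ over $G_k$ that exchanges $c$ and $\delta_X$.*

*Proof.* An exceptional curve has an involution over $k$ that fixes $c$ and negates a local parameter. This gives the first assertion.

Otherwise $Z=X\cup\{c\}$ is hyperbolic. Consider the family over $Z_2$ whose fibre at $(z_1,z_2)$ is $Z\setminus\{z_1,z_2\}$. Its pullback along either of the maps
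$$i_1,i_2:X\to Z_2,\qquad i_1(x)=(x,c),\quad i_2(x)=(c,x),$$
is $X_2\to X$. The roles of $c$ and $\delta_X$ are exchanged between the two pullbacks. By the homotopy exact sequence of the family, it suffices to show that $i_{1*}(-s)$ and $i_{2*}s$ are conjugate.

Let $u$ be a parameter at $c$. The restrictions of $i_1$ and $i_2$ to $\operatorname{Spec}k((u))$ factor through
$$U=\operatorname{Spec}k[[u_1,u_2]][1/(u_2-u_1)]\longrightarrow Z_2 .$$
By Abhyankar's lemma, $u_2-u_1$ induces an isomorphism $\pi_1(U)\cong\pi_1(\mathbb G_{m,k})$. So sections of $\pi_1(U)$ are classified by the pullback of the Kummer class of $u_2-u_1$. This function pulls back to $-u$ under $i_1$ and to $u$ under $i_2$. Both sections therefore have class $\kappa(s)$. ∎

*Proof of Theorem A.* Conditions (a) and (b) clearly give isomorphic groups. So does (c), by Lemma 4.1.

Conversely, let $\theta:\Pi_{X,s}\to\Pi_{Y,t}$ be an isomorphism. By (V), the types agree and $\theta$ induces a Galois-equivariant bijection of cusps. Put $c=\theta^{-1}(\delta_Y)$ and $c'=\theta(\delta_X)$.

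*Case 1: $c=\delta_X$.* By (V), $\theta$ induces an isomorphism $\Pi_X\to\Pi_Y$ carrying the image of $s$ to a conjugate of the image of $t$. Now (AGC) gives (a). This case is [S2, Corollary 5.5(ii)].

In the remaining cases, $c$ and $c'$ are cusps of $X$ and $Y$. They are rational because diagonal cusps are Galois-invariant.

*Case 2: $c\neq\delta_X$ and $X$ is exceptional.* Apply Case 1 to $\theta\circ\tau_{c*}$.

*Case 3: $c\neq\delta_X$ and $X$ is not exceptional.* The curves $Z=X\cup\{c\}$ and $Z'=Y\cup\{c'\}$ are hyperbolic. As in Sun's proof of his Theorem D, we kill two cusps at once. Modulo the inertia groups of $c$ and $\delta_X$, the map $\theta$ becomes an isomorphism $\Pi_Z\to\Pi_{Z'}$. By (AGC), it comes from an isomorphism $h:Z\to Z'$. Put $x=h^{-1}(c')$ and $y=h(c)$.

Let $D$ be a decomposition group of $\delta_X$. Its image in $\Pi_Z$ is conjugate to the image of $s$. On the other hand, $\theta(D)$ is a decomposition group of $c'$, so its image in $\Pi_{Z'}$ is conjugate to that of $s_{c'}$. Thus $s$ maps to $s_x$ in $\Pi_Z$. By Corollary 3.2, $s$ is geometric with centre $x$. By symmetry, $t$ is geometric with centre $y$.

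If $x\ne c$, then $y\neq c'$ and both sections are rational. The map $h$ restricts to an isomorphism
$$X\setminus x=Z\setminus\{c,x\}\;\cong\;Z'\setminus\{y,c'\}=Y\setminus y,$$
which is (b).

If $x=c$, then $s$ is cuspidal at $c$. Precomposing $\theta$ with the isomorphism of Lemma 4.1 gives an isomorphism $\Pi_{X,-s}\to\Pi_{Y,t}$ that preserves the diagonal cusp. Case 1 gives (c). ∎

**Remark 4.2.** Let $Z/\mathbb Q$ be a proper curve of genus at least $3$ with no nontrivial automorphisms and with rational points $c\neq x$. The pairs $(Z\setminus c,s_x)$ and $(Z\setminus x,s_c)$ have the same group, but their curves are not isomorphic.

If $s$ is cuspidal on $Z\setminus c$, then $(Z\setminus c,s)\not\cong(Z\setminus c,-s)$. Indeed, by (S) a conjugating element would lie in the decomposition group of $c$, whereas $[-1]\ne0$. Lemma 4.1 also shows that the list in Theorem B(2) would be incomplete for cuspidal $s$.

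## 5. A curve punctured at a generic point

In this section $X$ and $Y$ are hyperbolic curves over $\overline{\mathbb Q}$, viewed as complex curves. Call a complex point *generic* if it is not algebraic. The group $\operatorname{Aut}(\mathbb C/\overline{\mathbb Q})$ permutes the generic points of $X$ transitively.

By de Franchis' theorem, there are only finitely many dominant maps between two given hyperbolic curves. So if both curves are defined over $\overline{\mathbb Q}$, then so are the maps.

**Lemma 5.1.** *Let $f:X\to W$ be a nonconstant morphism to a complex curve that is hyperbolic or has positive genus. Then the fibre of $\bar f:\overline X\to\overline W$ through a generic point consists of $\deg f$ distinct generic points.*

*Proof.* It suffices to show that $\bar f$ is defined over $\overline{\mathbb Q}$ for some model of $\overline W$.

In positive genus, $\overline W$ is the image of $\overline X$ in $\operatorname{Jac}(\overline X)/\ker f_*$. This kernel is defined over $\overline{\mathbb Q}$, since its torsion points are dense in it.

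In genus zero, we may assume $W\subset\mathbb G_m$. Then $f$ is a unit on $X$, hence a constant multiple of a unit defined over $\overline{\mathbb Q}$. ∎

For $\tau\in J_Y$, write $\tau^y$ for the induced automorphism of the fibre $Y\setminus y$.

**Proposition 5.2.** *Let $x\in X(\mathbb C)$ be generic, let $y\in Y(\mathbb C)$, and let $f:X\setminus x\to Y\setminus y$ be dominant. Then either $f$ extends to a morphism $X\to Y\setminus y$, or $f=\tau^y\circ j$ for some $\tau\in J_Y$ and some open immersion $j:X\to Y$ with $j(x)=y$.*

*Proof.* If $f$ does not extend, then $w=\bar f(x)$ is a cusp of $Y\setminus y$. Apply Lemma 5.1 to $X\to(Y\setminus y)\cup\{w\}$, whose target is hyperbolic. The fibre over $w$ contains only $x$ and cusps of $X$, so $\deg f=1$.

If $w=y$, take $\tau=1$. Otherwise $w$ is a cusp of $Y$. If $Y\cup\{w\}$ were hyperbolic, the map $X\to Y\cup\{w\}$ would be defined over $\overline{\mathbb Q}$, and $x$ would be algebraic. So $Y$ is exceptional, and we take $j$ to be the extension of $\tau_w^y\circ f$. ∎

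Take $(Y,y)=(X,x)$. An automorphism of $X$ that fixes a generic point is trivial, so
$$\operatorname{Aut}(X\setminus x)=J_X. \tag{1}$$

We next compute the hyperbolic core of $X\setminus x$, in the sense of Mochizuki [M3].

**Proposition 5.3.** *Let $x$ be generic, write $X\setminus x=\mathbb H/\Gamma$, and let $\Lambda$ be the commensurator of $\Gamma$ in $\mathrm{PSL}_2(\mathbb R)$. Then $\Gamma$ is normal in $\Lambda$, and $\Lambda/\Gamma=J_X$.*

*Proof. Step 1: the index is finite.* No finite étale cover $W$ of $X\setminus x$ has a model over $\overline{\mathbb Q}$. Otherwise $W\to X$ would be defined over $\overline{\mathbb Q}$, and so would the complement $\{x\}$ of its image.

Thus $\Gamma$ is not commensurable with a conjugate of $\mathrm{PSL}_2(\mathbb Z)$. As it is not cocompact, it is not arithmetic. By Margulis' theorem [Mar, Chapter IX], $d=[\Lambda:\Gamma]$ is finite.

The map $f:X\setminus x\to C=\mathbb H/\Lambda$ is a finite morphism of degree $d$ whose ramification index is constant on each fibre. Conversely, any finite morphism with this property comes from a Fuchsian group containing $\Gamma$. So $d$ is the largest degree of such a morphism. This description is algebraic, so to bound $d$ we may replace $(x,f)$ by any conjugate under $\operatorname{Aut}(\mathbb C/\overline{\mathbb Q})$.

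*Step 2: if $X$ is proper, then $d=1$.* Suppose $d>1$. Since $x$ is the only cusp, $\bar f$ is totally ramified at $x$. Lemma 5.1 gives $\overline C=\mathbb P^1$.

The branch locus $B$ consists of the cusp and the cone points of the orbifold $\mathbb H/\Lambda$. By Step 1, $B$ is not projectively equivalent to a subset of $\mathbb P^1(\overline{\mathbb Q})$. So we may assume that $0,1,\infty,\lambda\in B$ with $\lambda$ transcendental.

By conjugating, we can make $|\lambda|$ arbitrarily small without changing $\#B$. Then $\{|\lambda|<|z|<1\}$ contains a concentric annulus of arbitrarily large modulus that is disjoint from $B$. Its core circle has at least two points of $B$ on each side, so it represents a hyperbolic element of $\Lambda$. By the Schwarz lemma, the translation length of this element is arbitrarily small.

Some power of this element, with exponent between $1$ and $d$, lies in $\Gamma$. So the curves $X\setminus x'$ have arbitrarily short closed geodesics as $x'$ varies. This is impossible, because the length of the shortest closed geodesic is a positive continuous function of $x'$ on the compact space $X(\mathbb C)$.

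*Step 3: if $X$ is affine, then $d\le2$, or $X$ has type $(0,3)$ and $d\le4$.* Let $x$ tend to a cusp $c$ through generic points. The stable limit of $X\setminus x$ has exactly one node. By the standard description of such a degeneration [B], the length $\ell(\gamma)$ of the geodesic $\gamma$ surrounding $x$ and $c$ tends to $0$. All other primitive closed geodesics stay longer than some fixed $\varepsilon>0$. Fix $x$ with $d\cdot\ell(\gamma)<\varepsilon$.

The set of lifts of $\gamma$ to $\mathbb H$ is $\Lambda$-invariant. Indeed, any $\Lambda$-translate of a lift is the axis of an element of $\Gamma$ with translation length at most $d\cdot\ell(\gamma)$.

The geodesic $\gamma$ cuts $X\setminus x$ into two pieces. One is a pair of pants $P$ with cusps $x$ and $c$. The other, $R$, is homeomorphic to $X$ and has $r-1$ cusps. The regions into which the lifts of $\gamma$ cut $\mathbb H$ are the vertices of a tree. The two classes of its bipartition are the regions over $P$ and the regions over $R$.

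Let $\Lambda^+\supset\Gamma$ be the subgroup of $\Lambda$, of index at most $2$, that preserves each class. Put $e=[\Lambda^+:\Gamma]$. Then $P$ and $R$ are the full inverse images of their images $P'$ and $R'$ in the orbifold $\mathbb H/\Lambda^+$. So they cover these images with degree $e$.

The orientable orbifold $P'$ has a cusp and a boundary geodesic. If it has genus $g'$, has $b\ge2$ ends, and has cone orders $m_i$, then
$$\frac1e=-\chi(P')=2g'-2+b+\sum_i\Bigl(1-\frac1{m_i}\Bigr).$$
A positive number of this form is at least $1/2$, so $e\le2$.

If $\Lambda=\Lambda^+$, this gives $d\le2$. Otherwise $P'$ and $R'$ are isometric, so $\chi(R)=-1$ and $R$ has a cusp. Then $X$ has type $(0,3)$, and $d=2e\le4$.

*Step 4.* By (1), the normalizer of $\Gamma$ is a subgroup of $\Lambda$ with quotient $J_X$. If $d\le2$, it is all of $\Lambda$. In type $(0,3)$ the same holds, because $\#J_X=4\ge d$. ∎

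**Corollary 5.4.** *Let $x$ be generic and $y\in Y(\mathbb C)$. Let $a:W\to X\setminus x$ and $b:W\to Y\setminus y$ be finite étale, with $W$ connected. Then $b=h\circ a$ for an isomorphism $h:X\setminus x\to Y\setminus y$.*

*Proof.* By Step 1 above, $y$ is generic too. A uniformization of $W$ gives Fuchsian groups for $X\setminus x$ and $Y\setminus y$ with the same commensurator $\Lambda$. We must show that these groups are equal. By Proposition 5.3, each such group $\Gamma$ is determined by $\Lambda$, according to the following mutually exclusive cases.

- In a non-exceptional type, $\Lambda$ is torsion-free and $\Gamma=\Lambda$.
- In type $(1,1)$, $\Lambda$ has signature $(0;2,2,2,2,\infty)$. It is generated by involutions, so $\Gamma$ is its only torsion-free subgroup of index $2$.
- In type $(0,3)$, $\Lambda$ has signature $(0;2,2,2,\infty)$. The Klein group permutes the four cusps freely, so $\Gamma$ contains every parabolic element of $\Lambda$. Having genus zero, it is generated by them. ∎

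**Corollary 5.5.** *Fix $X$, $Y$ and $m\geq 1$. There is a finite set $\Sigma\subset X(\overline{\mathbb Q})$ with the following property. For every $x\in X(\mathbb C)\setminus\Sigma$, the conclusion of Proposition 5.2 holds, and so does that of Corollary 5.4 whenever $\deg a,\deg b\le m$.*

*Proof.* The Riemann–Hurwitz formula bounds $\deg f$ and the type of $W$. So the data $(x,y,f)$ and $(x,y,W,a,b)$ vary in families of finite type over $\overline{\mathbb Q}$, in which failure of the conclusion is a constructible condition. By Chevalley's theorem, the points $x$ at which a failure occurs form a constructible set defined over $\overline{\mathbb Q}$. It contains no generic point, so it is a finite set of algebraic points. ∎

## 6. Cuspidal sections and the choice of a place

We recall the standard description of $\Pi_{Y,t}$ when $t$ is cuspidal at $c$; see [M4, §§1–2] and [P, §2]. The family $Y_2\to Y$ extends to a stable pointed curve over $\overline Y$. Its fibre $Y_0$ at $c$ consists of $\overline Y$ and a projective line, joined at one node. The group $\Delta_{Y,t}$ is the admissible fundamental group of $Y_0$. Its open subgroups correspond to connected admissible covers of $Y_0$, which are again stable pointed curves.

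Conjugation by $\Pi_{Y,t}$ preserves the conjugacy classes of the subgroups attached to the components and to the node. An inertia group $I_e$ of the node is generated by the vanishing cycle, and $\rho$ maps it isomorphically onto an inertia group of $c$. Its normalizer $D_e$ is an extension of the Galois group $G$ of the base field by $I_e$. So $\rho$ identifies $D_e$ with a decomposition group of $c$, and
$$D_e\cong\hat{\mathbb Z}(1)\rtimes G. \tag{2}$$

**Lemma 6.1.** *A singular stable pointed curve over an algebraically closed field of characteristic zero has a connected admissible cover whose dual graph contains a cycle. Its degree can be bounded in terms of the topological type.*

*Proof.* Fix a node. Its inertia group is a proper closed subgroup of each adjacent component group, since those groups are nonabelian. Choose a finite quotient in which these inclusions remain proper. This choice depends only on the topological type. In the corresponding Galois cover, the edges above the node form a finite graph with no vertex of valency one. Such a graph contains a cycle. ∎

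**Lemma 6.2.** *There is an integer $N\ge2$, depending only on the type of $Y$, with the following property. Let $(Y,t)$ be a pair over a $p$-adic field $K$. Let $U/K$ be a hyperbolic curve with good reduction, and let $H\subset\Pi_U$ be open of index at most $m$. If $p>mN$ and there is an open homomorphism $\phi:H\to\Pi_{Y,t}$ over $G_K$, then $t$ is rational.*

*Proof.* By (SC), we need only rule out that $t$ is cuspidal. In that case, Lemma 6.1 gives a subgroup $\Delta'\subset\Delta_{Y,t}$ of index at most $N$ whose dual graph has nonzero first homology. The normalizer of $\Delta'$ in $\Pi_{Y,t}$ is open and acts on this graph through a finite group. So there is a nonzero homomorphism $\Delta'\to\mathbb Z_2$ that is invariant under an open subgroup of $\Pi_{Y,t}$.

Since $\phi$ is open, its pullback to $\Delta''=\phi^{-1}(\Delta')$ is nonzero. The pullback is invariant under an open subgroup of $\Pi_U$.

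The group $\Delta''$ defines a cover of $U_{\bar K}$ of degree at most $mN<p$. Its Galois closure has degree prime to $p$. By Grothendieck's specialization theorem, the cover has good reduction over a finite extension of $K$, with residue field $\mathbb F_q$ say. By the Weil bounds, the Frobenius eigenvalues on its $2$-adic first homology have absolute value $q^{1/2}$ or $q$. So no nonzero linear form is invariant under an open subgroup, a contradiction. ∎

**Lemma 6.3.** *Let $(X,s)$ and $(Y,t)$ be pairs over a number field $k$, with $s$ not geometric. Suppose that an open subgroup $H\subset\Pi_{X,s}$ admits an open homomorphism to $\Pi_{Y,t}$ over $G_k$. For every finite closed set $\Sigma\subset X$, there is a finite place $v$ such that $s_v=s_{x_v}$ and $t_v=s_{y_v}$ are both rational and $x_v\notin\Sigma$.*

*Proof.* By (SC), every $s_v$ has a centre $x_v$. Apply Lemma 3.1 to the union of $\Sigma$ and the cusps. It gives infinitely many $v$ at which $x_v$ reduces outside this union. For all but finitely many of them, $X_{k_v}\setminus x_v$ has good reduction and the residue characteristic exceeds $N[\Pi_{X,s}:H]$. Now apply Lemma 6.2. ∎

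At such a place we choose an isomorphism $\bar k_v\cong\mathbb C$ over $\bar k=\overline{\mathbb Q}$. This lets us apply Corollary 5.5 to $x_v$.

## 7. Proofs of Theorems B, C and D

### Proof of Theorem B

We first prove the following claim.

(∗) *If $U/k$ is a hyperbolic curve and $\psi:\Pi_U\to\Pi_{Y,t}$ is open over $G_k$, then $t=s_y$ is rational and $\psi$ comes from a dominant morphism $U\to Y\setminus y$.*

By (GC), $\rho\psi$ comes from a dominant morphism $f:U\to Y$. By Lemma 6.2, $t_v=s_{y_v}$ is rational for almost all $v$. At these places, (GC) shows that $\psi$ comes from a morphism $U_{k_v}\to Y_{k_v}\setminus y_v$. By uniqueness, this morphism is $f$.

So $y_v$ lies in the finite set $\overline Y\setminus f(U)$. By (SC) and Lemma 3.1, $t$ is geometric. It is not cuspidal, since some $t_v$ is rational. Applying (GC) over $k$ proves (∗).

Part 1 of the theorem is (∗) with $U=X\setminus x$.

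For part 2, take $\Sigma$ from Corollary 5.5 and $v$ from Lemma 6.3. By (GC), the restriction of $\phi$ over $G_{k_v}$ comes from a dominant morphism
$$f_v:X_{k_v}\setminus x_v\to Y_{k_v}\setminus y_v.$$
It satisfies one of the two alternatives of Proposition 5.2.

In the first alternative, $\phi$ kills the inertia groups of $\delta_X$. So it factors through $\rho$, and (∗) with $U=X$ gives (i).

In the second alternative, $\phi$ maps an inertia group of $\delta_X$ onto an inertia group of some cusp $w$. This cusp is $G_k$-invariant, because $\delta_X$ is. If $w\ne\delta_Y$, then $Y$ is exceptional and $\tau_w\in J_Y(k)$; we then replace $\phi$ by $\tau_{w*}\phi$. So we may assume that $w=\delta_Y$, and that $f_v$ extends to an open immersion $X_{k_v}\to Y_{k_v}$ taking $x_v$ to $y_v$.

By (V), $\phi$ induces an open homomorphism $\Pi_X\to\Pi_Y$ carrying $s$ to a conjugate of $t$. By (GC) over $k$, it comes from a morphism $j:X\to Y$. By uniqueness in (GC) over $k_v$, the morphism $j_{k_v}$ extends $f_v$. So $j$ is an open immersion.

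Put $\phi'=(j\times j)_*$. Over $G_{k_v}$, both $\phi$ and $\phi'$ are induced by $f_v$. After conjugation they therefore agree on $\Delta_{X,s}$, which they map onto $\Delta_{Y,t}$. For any $\sigma\in\Pi_{X,s}$, the element $\phi(\sigma)^{-1}\phi'(\sigma)$ lies in $\Delta_{Y,t}$ and centralizes it. This group has trivial centre, so $\phi=\phi'$. This gives (ii). ∎

### Proof of Theorem C

The absolute Galois group of a number field has no nontrivial topologically finitely generated closed normal subgroup [M2, §1.1]. So $\theta$ maps $H\cap\Delta_{X,s}$ onto $H'\cap\Delta_{Y,t}$. By the Neukirch–Uchida theorem, the induced isomorphism $G_L\to G_{L'}$ comes from an isomorphism of fields. The section $s$ remains non-geometric over $L$, by (S). We may therefore assume that both pairs are over $k=L=L'$ and that $\theta$ lies over $G_k$.

Take $\Sigma$ from Corollary 5.5, with $m$ bounding the indices of $H$ and $H'$. Take $v$ from Lemma 6.3. Over $G_{k_v}$, the groups $H$ and $H'$ define geometrically connected finite étale covers of $X_{k_v}\setminus x_v$ and $Y_{k_v}\setminus y_v$. By (GC), $\theta$ comes from an isomorphism between these covers. By Corollary 5.5, this isomorphism descends over $\bar k_v$ to the two base curves. Hence the restriction of $\theta$ to $H\cap\Delta_{X,s}$ extends to an isomorphism
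$$\alpha:\Delta_{X,s}\to\Delta_{Y,t}.$$

For $h\in H$, the two isomorphisms
$$\gamma\mapsto\alpha(h\gamma h^{-1})\qquad\text{and}\qquad\gamma\mapsto\theta(h)\alpha(\gamma)\theta(h)^{-1}$$
agree on an open subgroup of $\Delta_{X,s}$. Open subgroups of a nonabelian free profinite group have trivial centralizer, so the two agree everywhere.

It follows that $\gamma h\mapsto\alpha(\gamma)\theta(h)$ is a well-defined isomorphism $\Pi_{X,s}\to\Pi_{Y,t}$ extending $\theta$. Being injective, it has the form (ii) of Theorem B. The open immersion $j$ is an isomorphism, because the types agree. ∎

### Proof of Theorem D

Put $d=[\Delta_{Y,t}:\phi(\Delta_{X,s})]>1$. The two base fields have commensurable Galois groups, so they are both number fields or both local fields.

The section $t$ is geometric. Over a local field this is (SC). Over a number field, if $t$ were not geometric, Theorem C applied to $\phi^{-1}$ would give $d=1$.

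*The section $t$ is not cuspidal.* Suppose that it is. Then $\phi(\Delta_{X,s})$ defines an admissible cover $W\to Y_0$ of degree $d$. By (V), the cusps of $\Pi_{X,s}$ correspond to the marked points of $W$. Forget the point corresponding to $\delta_X$ and stabilize. This gives a stable pointed curve $W^\flat$ whose admissible fundamental group is identified with $\pi_1(X_{\bar k})$, compatibly with cusps.

The curve $W^\flat$ is singular. Otherwise $W$ would have exactly two components, one of them a line with three special points. That line would be the full inverse image of a component of $Y_0$, and comparing Euler characteristics would give $d=1$.

By Lemma 6.1, some admissible cover of $W^\flat$ has a nonseparating node. Passing to a further cover, we may assume that its genus $g'$ is at least $2$. It corresponds to a cover $X'$ of $X$, defined over a finite extension $L$ of $k$. Let $A$ be the Jacobian of $\overline{X'}$.

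A nonseparating vanishing cycle is nonzero in the homology of the closed surface. So by (2), after enlarging $L$, we obtain a homomorphism over $G_L$,
$$I\rtimes G_L\longrightarrow\Pi_{\overline{X'}},\qquad I\cong\hat{\mathbb Z},$$
for which $I\to T_pA$ is nonzero for every $p$. If $L$ is a number field, replace it by a completion at a finite place. Enlarge $L$ further so that $[L:\mathbb Q_p]>2g'$.

The image of $I$ spans a line $V\subset V_pA$. The local Euler characteristic formula gives $\dim H^1(L,V)\ge[L:\mathbb Q_p]$. The kernel of $H^1(L,V)\to H^1(L,V_pA)$ has dimension at most $2g'$. Hence the image $M$ of $H^1(L,I)$ in $H^1(L,TA)$ is an infinite group.

By (SC), every section of $I\rtimes G_L$ maps to the section of a point of $\overline{X'}(L)$. Let $x_0$ be the point given by the standard section. Twisting that section by cocycles shows that every element of $M$ is the Kummer class of some $x'-x_0$, with $x'\in\overline{X'}(L)$.

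The Kummer map is an injective homomorphism. So the curve $\overline{X'}-x_0\subset A$ contains an infinite subgroup, and is therefore an algebraic subgroup itself. This contradicts $g'\ge2$.

*Conclusion.* We now know that $t=s_y$ is rational. So $\phi$ identifies $\Pi_{X,s}$ with $\Pi_W$ for a finite étale cover $W\to Y\setminus y$. The cusp $\delta_X$ corresponds to a cusp $w$ of $W$ that is rational over the constant field of $W$.

By (V), we obtain an isomorphism $\Pi_X\cong\Pi_{W\cup\{w\}}$ carrying $s$ to $s_w$. By (AGC), it comes from an isomorphism of curves, so $s=s_x$ is rational. Finally, (AGC) applied to $\Pi_{X\setminus x}\cong\Pi_W$ shows that $\phi$ is induced by a finite étale morphism $X\setminus x\to Y\setminus y$. ∎
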